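\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Eq}[1]{Eq.\,(\ref{#1})}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\br}{{\bf r}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bd}{{\bf d}}
\newcommand{\bP}{{\bf P}}
\newcommand{\ek}{\epsilon_{\bk}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\Ht}{\widetilde H}
\newcommand{\Scl}{\Sigma_{\rm cl}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Coherent potential approximation of arbitrary order for spatially correlated disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A coherent-potential approximation (CPA) is constructed for a particle in a
stationary random potential with arbitrary spatial correlation. The potential
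may be Gaussian, or bounded as in an alloy with short-range order. At each order
$N$ of the scheme, one complex number is determined per momentum and frequency.
The solution is proved to be unique and causal, and the moments of the spectral
function are exact up to $M_{4N+2}$. The lowest order reduces to the
conventional CPA for uncorrelated disorder and is exact up to $M_6$, which is
the best possible for a scheme with this limit. The correlated CPA of Zimmermann
and Schindler stops at $M_4$. The lowest order also contains the exact leading
semiclassical correction and, for a Gaussian potential with Gauss-shaped
correlation, the zero-point correction to the low-energy tail in the Laplace
domain. At any fixed resolution the spectrum converges exponentially in $N$.
For Gaussian potentials, a closed-form variant reaches $M_6$ at the cost of the
earlier scheme.
\end{abstract}

\maketitle

\section{Introduction}

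The averaged Green's function of a particle in a random potential is rarely
known exactly, and much of the theory of disordered solids relies on effective
media. For independent site energies the standard choice is the
coherent-potential approximation (CPA) \cite{Soven,VKE}. It needs a single
complex self-energy, is causal, interpolates between weak scattering and the
limit of vanishing band width, and reproduces the moments $M_0,\dots,M_6$ of the
spectral function. Causal and translationally invariant extensions were found by
Mills and Ratanavararaksa \cite{Mills}. They were rederived and generalized
\cite{Kaplan,Arzhnikov90} in Mookerjee's augmented space \cite{Mookerjee73}.

It is harder to keep all these properties when the disorder is correlated.
Roth's effective-medium theory for liquid metals \cite{Roth} is an early
single-site approach. Short-range order in alloys was brought into the augmented
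space by Gray and Kaplan \cite{Gray} and by Mookerjee and Prasad \cite{Prasad}.
Arzhnikov, Bagrets, and Bagrets \cite{Arzhnikov98} obtained causal
self-consistent approximations for a binary alloy with one short-range order
parameter. The recursion method \cite{Haydock} fixes any finite number of
moments, but a finite recursion does not by itself contain the CPA or the
classical limit. The dynamical cluster approximation \cite{Jarrell} is causal
and systematic, at the price of a self-energy which is a step function of
momentum. A recent benchmark shows that smoothing the steps can produce negative
spectral weight \cite{Zhang}.

The closest predecessor of the present work is the correlated CPA of Zimmermann
and Schindler (ZS) \cite{ZS}. For a Gaussian potential, they interpolate between
the most probable potential around a given point and the effective medium. The
resulting equation is very simple, has the correct white-noise, classical, and
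weak-scattering limits, and compares well with their simulations. Its moments
are exact up to $M_4$. In $M_5$, a coefficient which should be 10 comes out as 8
or 9, depending on the version. ZS also report that the deep tail is
overestimated, that correlated binary alloys are not covered, and that they
could not prove uniqueness. The leading quantum correction to the classical
limit was obtained later by Trappe, Delande, and M\"uller \cite{Trappe}, and the
error in $M_5$ shows that the ZS scheme does not reproduce it.

Here we keep the idea of a gradual transition between explicit disorder and
effective medium, but compute the weight of the medium from a projection. This
addresses all the points just listed and leads to a convergent sequence of
approximations. To our knowledge, no earlier scheme for correlated disorder has
been shown to combine these properties. Section~\ref{Appl} names the systems in
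question, and Sec.~\ref{Form} states the model. The new equation and a
closed-form variant are given in Sec.~\ref{Proj}. The moments are analyzed in
Sec.~\ref{Mom}. Section~\ref{Res} contains the results on convergence, on the
semiclassical expansion, and on the tail. Uniqueness and causality are proved in
Appendix~\ref{AppA}, explicit matrices are listed in Appendix~\ref{AppB}, and
Appendices~\ref{AppC} and \ref{AppD} supply the proofs for Sec.~\ref{Res}.

\section{Application: Excitons, matter waves, and alloys}\label{Appl}

The center of mass of a Wannier exciton feels the band-edge fluctuations
averaged over the relative motion. This potential is nearly Gaussian and is
correlated over the Bohr radius, and the absorption line is the spectral
function at zero momentum \cite{ZS}. The line shape is controlled by the ratio
of the kinetic energy $E_c$ on the correlation length to the disorder strength
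$\sigma$. Since this ratio is often of order one, an approximation should be
accurate on both sides.

For ultracold atoms in optical disorder the spectral function has been measured
directly \cite{Volchkov}, and the regime $E_c\ll\sigma$ is of particular
interest \cite{Trappe}. In an alloy with chemical clustering, the potential is
correlated but takes only a few values. It is therefore desirable that the
construction does not rest on Gaussian statistics.

\section{Formulation of the problem}\label{Form}

The particle moves in $D$ dimensions, either on a cubic lattice with hopping of
finite range or in the continuum with $\ek=k^2/2M$. We put $\hbar=1$. The
potential is a stationary random field with
\be
\la V(\br)\ra=0\,,\qquad \la V(\br)V(\br')\ra=\sigma^2g(\br-\br')\,,
\ee
where $g$ is continuous and $g(0)=1$. Its Fourier transform $g_\bq$ is a
probability distribution, and integrals over it are written as
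$\sum_\bq g_\bq$. We admit two classes of potentials: Gaussian ones, and bounded
ones, $|V|\le v$, with otherwise arbitrary statistics. In the Gaussian case we
set $v=\sigma$. A continuum potential is called \emph{smooth} if it has
derivatives of all orders, with finite moments. Every lattice potential counts
as smooth.

For $\eta\equiv\Im z>0$ the averaged Green's function is
\be\label{GF}
G_\bk(z)=\frac{1}{z-\ek-\Sigma_\bk(z)}=\int d\omega\,\frac{A_\bk(\omega)}{z-\omega}\,,
\ee
with the spectral function normalized as a probability distribution.

We work in the augmented space \cite{Mookerjee73}, which is the Hilbert space
$\cH$ of functionals $f[V]$ with the disorder average as scalar product. Let
$|0\ra$ be the constant functional 1. By stationarity, the shifts
$e^{i\bP\br}f[V]=f[V(\cdot+\br)]$ are unitary. The Hamiltonian maps a wave
function of the form $e^{i(\bk+\bP)\br}f$ to one of the same form, with $f$
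replaced by $Hf$. Therefore
\be\label{H}
G_\bk(z)=\la0|(z-H)^{-1}|0\ra\,,\qquad H=T+V\,,\qquad T=\epsilon_{\bk+\bP}\,,
\ee
where the operator $V$ is multiplication by $V(\br=0)$. We have
$T|0\ra=\ek|0\ra$, and we define the unit vector $|1\ra=V|0\ra/\sigma$.

For a Gaussian potential, $\cH$ is a Fock space \cite{Janson}. Its sector of
degree $n$ is spanned by the Wick products of $n$ potentials. Equivalently, it
consists of the symmetric functions of $\bq_1,\dots,\bq_n$ with weight
$g_{\bq_1}\cdots g_{\bq_n}$, and $\bP=\bq_1+\dots+\bq_n$. Further,
\be\label{bb}
V=\sigma(b+b^\dagger)\,,\qquad [b,b^\dagger]=1\,,\qquad [b,V(\br)]=\sigma g(\br)\,,
\ee
where $b^\dagger$ raises the degree from $n$ to $n+1$ with norm $\sqrt{n+1}$.

\section{Projected CPA}\label{Proj}

Let $\cH_N$ be the closed span of all square-integrable functions
$f(V(\br_1),\dots,V(\br_N))$ of the potential at $N$ points, with $\cH_0$ the
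constants. The points may lie anywhere, so no cluster boundary is introduced.
Truncations of this kind underlie the traveling clusters for independent sites
\cite{Mills,Kaplan} and the momentum-average approximation for polarons
\cite{Berciu}. Two facts will be used throughout:
\begin{itemize}
\item[(a)] $\cH_j$ is shift invariant, so its projector commutes with $T$.
\item[(b)] Any power of $V$ maps $\cH_j$ into $\cH_{j+1}$.
\end{itemize}
In the Gaussian case, (b) is meant for vectors of finite degree.

Fix $N\ge1$ and let $\Pi$ be the orthogonal projector on $\cH_N$. On this space
we define
\be\label{BL}
B=\Pi V\Pi\,,\qquad C=(1-\Pi)V\Pi\,,\qquad
\Lambda=\frac{C^\dagger C}{\sigma^2}=\frac{\Pi V^2\Pi-B^2}{\sigma^2}\ge0\,.
\ee
The operator $B$ is the part of the potential which is treated explicitly, and
$\sigma^2\Lambda$ is the variance which has been left out. We let the effective
medium act with exactly this weight. Thus $\Lambda$ takes over the role of the
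interpolation factor $1-g(\br)$ of ZS. The self-consistency condition equates
the resulting Green's function with that of the medium,
\be\label{CPA}
\la0|\,\big[z-T-B-\Sigma\Lambda\big]^{-1}|0\ra=\frac{1}{z-\ek-\Sigma}\,.
\ee
We call this the projected CPA of order $N$. Its only unknown is the complex
number $\Sigma=\Sigma_\bk(z)$. Since $\Lambda|0\ra=0$, the state $|0\ra$ can be
eliminated, which gives the equivalent form
\be\label{Fix}
\Sigma=F(z,\Sigma)\equiv\sigma^2\la1|\,\big[z-H'-\Sigma\Lambda\big]^{-1}|1\ra\,.
\ee
Here $H'$ is $T+B$ with the row and column of $|0\ra$ removed.

It is proved in Appendix~\ref{AppA} that \emph{for every $\bk$ and $\Im z>0$,
\Eq{Fix} has exactly one solution with $\Im\Sigma\le0$. Plain iteration
converges to it from any starting value in this half plane. The solution is
continuous in $\bk$ and has the form}
\be\label{Herg}
\Sigma_\bk(z)=\sigma^2\int\frac{d\nu_\bk(\omega)}{z-\omega}
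\ee
\emph{with a probability measure $\nu_\bk$.} In particular, the spectral
function $A^{(N)}_\bk$ which follows from \Eq{GF} is non-negative and
normalized.

Already for $N=1$, the white-noise, classical, and weak-scattering limits are
correct. To discuss them we use the abbreviations
\be\label{RS}
R_\bk(z)=\sum_\bq\frac{g_\bq}{z-\epsilon_{\bk+\bq}}\,,\qquad
\Scl(w)=w-\Big\la\frac{1}{w-V(0)}\Big\ra^{-1}.
\ee

(i) Independent sites: Apart from $|0\ra$, the space $\cH_1$ consists of the
functions $f(V(\br))$ with $\la f\ra=0$, and these are orthogonal for different
$\br$. For $\br=0$, the product $V(0)f$ stays in $\cH_1$, so $B=V$ and
$\Lambda=0$. For $\br\ne0$ it is orthogonal to $\cH_1$, so $B=0$ and
$\Lambda=1$. The operator $T$ moves $\br$ through the lattice. Eliminating all
$\br\neq0$ gives $F=\Scl(1/R+\Sigma)$, where $R=R_\bk(z-\Sigma)$ is now the
local Green's function of the medium. Then \Eq{Fix} becomes
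$\la[1-(V(0)-\Sigma)R]^{-1}\ra=1$, which is the conventional CPA.

(ii) Infinite correlation length: If $V(\br)=V(0)$, then $\cH_1=\cH$ and
$\Lambda=0$, and the scheme is exact.

(iii) Weak scattering: By \Eq{Time} below, the error is of order $v^{2N+2}$. The
order $N=1$ therefore contains the second Born approximation
$\Sigma=\sigma^2R_\bk(z)$. The order $N=2$ contains all fourth-order diagrams,
including the crossed one which the self-consistent Born approximation misses.

For $N=1$, \Eq{Fix} is a matrix continued fraction if the potential is Gaussian.
For a binary alloy it needs only the pair and triplet correlations
(Appendix~\ref{AppB}).

If matrices are to be avoided altogether, part of the gain can be had in closed
form for Gaussian potentials. Let $\bq_1,\bq_2$ be independent with distribution
$g_\bq$, and put $\delta_i=\epsilon_{\bk+\bq_i}-\ek$ and
$\delta_{12}=\epsilon_{\bk+\bq_1+\bq_2}-\ek$. We denote the means of $\delta_1$
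and $\delta_{12}$ by $K_1$ and $K'$, and define
\be
u={\rm Var}\,\delta_1\,,\qquad
\kappa=\frac{{\rm Var}\,\delta_{12}+2\,{\rm Cov}(\delta_1,\delta_{12})}{u}\,,\qquad
\Delta(z)=z-\ek-K_1-\frac{1}{R_\bk(z)}\,.
\ee
We assume $u>0$ and $\kappa\ge0$. For a parabolic band with isotropic
correlation, $\delta_{12}=\delta_1+\delta_2+\bq_1\bq_2/M$ gives $K'=2K_1$ and
$\kappa=4+4K_1^2/Du$. The closed-form variant reads
\begin{align}
\frac{\sigma^2}{\Sigma}&=w_1-w_2+\frac{\sigma^2}{\Scl(w_2)}
 =w_1-\cfrac{2\sigma^2}{w_2-\cfrac{3\sigma^2}{w_2-\cdots}}\,,\label{Closed}\\
w_1&=z-\ek-K_1-\Delta(z-\Sigma)\,,\qquad
w_2=z-\ek-K'-\kappa\,\Delta(z-\Sigma)\,.\nonumber
\end{align}
Continued fractions with level-dependent denominators are familiar from
Sadovskii's work on Gaussian fields \cite{Sadovskii}. The diagonal version of
the ZS scheme results if $w_2$ is replaced by $w_1=1/R_\bk(z-\Sigma)+\Sigma$.
Both equations need one value of $R_\bk$ and one complex error function per
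iteration. For independent sites, $K'=K_1$ and $\kappa=1$, and the conventional
CPA is recovered. The classical and Born limits follow by inspection. The
statements on uniqueness and causality hold for \Eq{Closed} and for the diagonal
ZS equation as well (Appendix~\ref{AppA}).

\section{Analysis of moments}\label{Mom}

In this section the potential is smooth. The exact moments are
\be
M_n(\bk)=\int d\omega\,A_\bk(\omega)(\omega-\ek)^n=\la0|(H-\ek)^n|0\ra\,.
\ee
We show that \emph{the projected CPA of order $N$ gives}
\be\label{MomRes}
M^{(N)}_n(\bk)=M_n(\bk)\qquad\text{for all } n\le4N+2 \text{ and all }\bk\,.
\ee

The first step is to write the approximation as the exact solution of another
Hamiltonian. With $\nu=\nu_\bk$ from \Eq{Herg}, consider
\be\label{Ht}
\Ht=\begin{pmatrix}T+B&C^\dagger\\ C&\omega\end{pmatrix}
\qquad\text{on}\qquad \cH_N\oplus\big(\cH_N^\perp\otimes L^2(\nu)\big)\,.
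\ee
Here $\omega$ acts by multiplication in $L^2(\nu)$. A vector $f\in\cH_N^\perp$
is identified with $f\otimes1$, so that $\cH$ is part of the larger space.
Eliminating the second component produces
$C^\dagger(z-\omega)^{-1}C=\Sigma\Lambda$. By \Eq{CPA},
$\la0|(z-\Ht)^{-1}|0\ra$ is therefore the approximate Green's function. By fact
(a), the first column of \Eq{Ht} is that of $H$:
\be\label{Agree}
\Ht f=Hf\qquad\text{for } f\in\cH_N\,.
\ee

Now expand $H^m|0\ra$ into words in the letters $T$ and $V$. A word of length
$m\le2N$ contains at most $N$ separate runs of $V$. By (a) and (b) it maps
$|0\ra$ into $\cH_N$. Induction with \Eq{Agree} then gives
\be
\Ht^m|0\ra=H^m|0\ra\qquad\text{for } m\le2N+1\,.
\ee
The moments up to $4N+2$ are scalar products of these vectors, which proves
\Eq{MomRes}. For a rough potential whose higher moments diverge, the same
argument applies up to $M_{2m}$, $m\le 2N+1$, as long as all words of length $m$
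can be applied to $|0\ra$.

The first error is also explicit. Let $c=(1-\Pi)H^{2N+1}|0\ra$. Only the lower
right block distinguishes $\Ht$ from $H$, so
\be\label{Next}
M_{4N+3}-M^{(N)}_{4N+3}=\la c|H|c\ra-\bar\omega\,\la c|c\ra\,,\qquad
\bar\omega=\int\omega\,d\nu=\la1|H|1\ra\,.
\ee
The last equality expresses that $M_3$ is exact. As an example take $N=1$,
independent Gaussian site energies, and $\ek=-J\sum_\bd e^{i\bk\bd}$ with
nearest-neighbor vectors $\bd$. Then $c=-J\sum_\bd e^{i\bk\bd}V(0)V(\bd)$,
$\bar\omega=0$, and $\la c|V|c\ra=0$. In $\la c|T|c\ra$, the pair $V(0)V(\bd)$
contributes only when it is shifted by $-\bd$. Hence
\be\label{M7}
M_7(\bk)-M_7^{\rm CPA}(\bk)=J^2\sigma^4\ek\,.
\ee
The agreement of the conventional CPA up to $M_7$, quoted in Ref.~\cite{ZS},
thus holds after summation over $\bk$ but not at general $\bk$. Consequently,
\emph{no scheme which reduces to the conventional CPA for independent sites can
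be exact beyond $M_6(\bk)$.} The order $N=1$ attains this limit for every
correlation.

One more moment can be gained if that reduction is not required. Let the medium
in \Eq{Fix} be a separate quantity $S$, with $\Sigma=F(z,S)$ and
$\sigma^2/S=\sigma^2/\Sigma-\theta$ for a real constant $\theta$.
Appendix~\ref{AppA} applies to this equation too. The measure $\nu$ in \Eq{Ht}
is now that of $S$. Only its normalization entered \Eq{MomRes}, and its mean is
shifted by $\theta$. For $c\neq0$, the choice
$\theta=\la c|H|c\ra/\la c|c\ra-\la1|H|1\ra$ cancels the error (\ref{Next}).
With this shift, $N=1$ is exact up to $M_7$.

Finally, \emph{the closed form \Eq{Closed} is exact up to $M_6$.} With
$E=z-\ek$, we have to check $\Sigma$ up to $E^{-5}$. The order $\sigma^2$ is
$\sigma^2R_\bk(z)$ and is exact. The order $\sigma^6$ starts with
$10\sigma^6/E^5$. This term contains no kinetic energy, so it is exact by the
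classical limit. Higher orders do not contribute. In order $\sigma^4$,
\Eq{Closed} gives $\sigma^4R_\bk^2\,[2/w_2-R_\bk\,d\Delta/dz]$, taken at
$\Sigma=0$. We insert
\be
R_\bk=\frac1E+\frac{K_1}{E^2}+\frac{K_1^2+u}{E^3}+\dots,\qquad
\frac1{w_2}=\frac1E+\frac{K'}{E^2}+\frac{K'^2+\kappa u}{E^3}+\dots,\qquad
\Delta=\frac uE+\dots
\ee
and obtain
\be\label{S4}
\sigma^4\left[\frac{2}{E^3}+\frac{4K_1+2K'}{E^4}
+\frac{6K_1^2+4K_1K'+2K'^2+(5+2\kappa)u}{E^5}+\dots\right].
\ee
The exact term is the sum of the nested and the crossed diagram,
\be
\sigma^4\sum_{\bq_1\bq_2}\frac{g_{\bq_1}g_{\bq_2}}{(E-\delta_1)(E-\delta_{12})}
\left[\frac1{E-\delta_1}+\frac1{E-\delta_2}\right].
\ee
Its first two coefficients are $2$ and $4K_1+2K'$. The third is the mean of
$5\delta_1^2+\delta_1\delta_2+4\delta_1\delta_{12}+2\delta_{12}^2$, which agrees
with \Eq{S4} by the definition of $\kappa$.

\section{Results and discussion}\label{Res}

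A finite number of moments does not fix the line shape. We therefore give three
further results. The first two concern the Fourier transform
$\chi(t)=\int d\omega\,A_\bk(\omega)e^{-i\omega t}$ and are proved in
Appendix~\ref{AppC}.

(i) Convergence: \emph{For every admissible potential, smooth or not,}
\be\label{Time}
|\chi(t)-\chi^{(N)}(t)|\le\frac{2}{(N+1)!}\Big(\frac{v^2t^2}{2}\Big)^{N+1}.
\ee
\emph{If both spectra are convolved with a normalized Gaussian of standard
deviation $\gamma\le v$, they differ at every frequency by at most}
\be\label{Conv}
\frac{2}{\sqrt\pi\,\gamma}\exp\Big[-\frac{(N+1)\gamma^2}{2e\,v^2}\Big]\,.
\ee
These bounds do not depend on momentum, dimension, dispersion, or correlation
length.

(ii) Semiclassical expansion: Consider a smooth continuum potential and restore
$\hbar$ in $T=(\bp+\hbar\bP)^2/2M$. The momentum $\bp=\hbar\bk$ and the variable
$t$ conjugate to energy are kept fixed. \emph{Then}
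\be\label{Semi}
\chi(t)-\chi^{(N)}(t)=O(\hbar^{4N})\,,
\ee
\emph{at any disorder strength.} The order $N=1$ thus contains the complete
$\hbar^2$ correction of Ref.~\cite{Trappe}, including its momentum dependence,
while the spectral function stays non-negative for all $E_c/\sigma$. The ZS
scheme has an error of order $\hbar^2$, since the incorrect term in its $M_5$ is
proportional to $\sigma^4K_1$ and $K_1\propto\hbar^2$.

(iii) Low-energy tail: Take a Gaussian continuum potential with
$g(\br)=e^{-r^2/4\ell^2}$, put $E_c=1/2M\ell^2$, and let $\bk=0$. This is the
case in which ZS observed an overestimated tail. We probe the tail by the
Laplace transform $Z(\beta)=\int d\omega\,A_0(\omega)e^{-\beta\omega}$ at large
$\beta$. The exact $Z(\beta)$ is the mean of the solution of the parabolic
Anderson equation with initial value 1. G\"artner and K\"onig \cite{GK} proved
that for such a Gaussian field $\ln Z=\sigma^2\beta^2/2-(1+o(1))\,
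\beta^{3/2}\,{\rm tr}\,Q/\sqrt{4M}$, where $Q^2$ is minus the Hessian of
$\sigma^2g$ at the origin. In the present case this reads
\be\label{Tail}
\ln Z(\beta)=\frac{\sigma^2\beta^2}{2}-\frac D2\,y\,(1+o(1))\,,\qquad
y=\sigma E_c^{1/2}\beta^{3/2}\,.
\ee
The second term is due to the zero-point energy in the optimum fluctuation. In
Appendix~\ref{AppD} we prove that \emph{for all $\beta>0$}
\be\label{TailB}
e^{\sigma^2\beta^2/2}\Big(\frac{y}{\sinh y}\Big)^{D/2}\le Z^{(1)}(\beta)\le
e^{2\sigma\beta}Z(\beta)\,.
\ee
\emph{Hence the projected CPA of lowest order reproduces both terms of
\Eq{Tail}.} The diagonal ZS scheme obeys instead
\be\label{TailZS}
\ln Z^{\rm ZS}(\beta)\ge\frac{\sigma^2\beta^2}{2}-\frac D2E_c\beta\,.
\ee
It misses the zero-point term entirely, in line with the deviation seen in
Ref.~\cite{ZS}.

The results have the following limitations. They are analytic, and no comparison
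with simulated line shapes has been made. The bound (\ref{Conv}) concerns
broadened spectra, and the tail is controlled only through its Laplace
transform, for one shape of the correlation. The closed form \Eq{Closed} is as
cheap as the ZS equation, but the results (i)--(iii) are claimed only for
\Eq{CPA}. That equation requires one linear problem per iteration. It is
explicit for $N=1$, while its size grows quickly with $N$. Unbounded
non-Gaussian potentials such as laser speckle are covered only after a cutoff at
large $|V|$.

\appendix

\section{Analytic properties and uniqueness of the self-energy}\label{AppA}

We first show that the resolvents in Eqs.\,(\ref{CPA}) and (\ref{Fix}) exist for
$\eta>0$ and $\Im\Sigma\le0$, with norm at most $1/\eta$. For a bounded
potential this is immediate, because $B$ and $\Lambda\ge0$ are bounded.

In the Gaussian case, the components of fixed degree of a polynomial in
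$V(\br_1),\dots,V(\br_N)$ are polynomials in the same variables. Hence $\Pi$
preserves the degree. By \Eq{bb}, $b$ acts on such polynomials as a derivative
and leaves $\cH_N$ invariant. Therefore $C=\sigma(1-\Pi)b^\dagger\Pi$, and
$\Lambda$ preserves the degree $n$ and is bounded there by $n+1$.

Let $L$ be any of the operators $H$, $\Ht$, $T+B+\Sigma\Lambda$, and
$H'+\Sigma\Lambda$. It is block tridiagonal in $n$. Its diagonal blocks are
self-adjoint up to a bounded term with non-positive imaginary part. Its
off-diagonal part is symmetric, with blocks of norm at most $\sigma\sqrt{n+1}$.
We define $L$ on the core of vectors of finite degree in the domain of the
diagonal blocks. There $\|(z-L)f\|\ge\eta\|f\|$. Suppose that $\phi$ is
orthogonal to the range of $z-L$. Its components $\phi_n$ then solve the adjoint
equation. Multiplying by $\phi_n$, summing over $n\le m$, and taking the
imaginary part gives
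\be
\eta\sum_{n\le m}\|\phi_n\|^2\le\sigma\sqrt{m+1}\,\|\phi_m\|\,\|\phi_{m+1}\|\,.
\ee
Since $\sum_m\|\phi_m\|\|\phi_{m+1}\|$ converges and $\sum_m(m+1)^{-1/2}$ does
not, $\phi=0$. The range is thus dense, and the closure of $z-L$ has an inverse
of norm at most $1/\eta$. The same argument at $z^*$ shows that the symmetric
operators in the list are essentially self-adjoint.

If $L$ is cut off at a large degree, its resolvent is unchanged on a given
vector $(z-L)f$ with $f$ in the core. The cut-off resolvents therefore converge
strongly. This justifies the block eliminations in the main text. By Vitali's
theorem it also shows that $F$ is analytic in $z$ and, for $\Im\Sigma<0$, in
$\Sigma$. The resolvent identity on the same dense set shows that $F$ is
continuous in $\bk$ and $\Sigma$ up to $\Im\Sigma=0$.

Now let $\psi=[z-H'-\Sigma\Lambda]^{-1}|1\ra\ne0$. Then
$|F|\le\sigma^2\|\psi\|$ and $\Im F\le-\sigma^2\eta\|\psi\|^2$, so that
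\be\label{Key}
\Im\frac{\sigma^2}{F(z,\Sigma)}\ge\eta\,.
\ee
In particular $\Im F<0$ and $|F|\le\sigma^2/\eta$. Hence $F$ maps the compact
half disk $\{\Im\Sigma\le0,\ |\Sigma|\le2\sigma^2/\eta\}$ onto a compact subset
of its interior. The Earle--Hamilton theorem \cite{EH} states that an analytic
self-map of a bounded domain, whose image keeps a positive distance from the
boundary, has exactly one fixed point, and that this point attracts all orbits.
(It was applied to equations of the self-consistent Born type in
Ref.~\cite{Helton}.) Every starting value enters the half disk after one step.
This proves existence, uniqueness, and convergence. Continuity in $\bk$ follows
from compactness and uniqueness.

The iterates starting from $\Sigma=0$ are analytic in $z$ and bounded by
$\sigma^2/\eta$, so their limit is analytic. For $f$ in the core and
$L=H'+\Sigma(z)\Lambda$,
\be
\|z(z-L)^{-1}f-f\|\le\big(\|H'f\|+|\Sigma|\,\|\Lambda f\|\big)/\eta\to0
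\qquad(z=i\eta\to i\infty)\,.
\ee
Since $\|z(z-L)^{-1}\|\le1$ on the imaginary axis, the limit holds for all $f$,
and $z\Sigma(z)\to\sigma^2$. An analytic function with $\Im\Sigma<0$ and this
asymptotics has the representation (\ref{Herg}). For the same reason
$1/(z-\ek-\Sigma)$ belongs to a probability measure.

The fixed-point argument used only analyticity, continuity, and \Eq{Key}. A real
shift $\theta$ of $\sigma^2/F$ changes none of these. For \Eq{Closed}, recall
that the Green's function $G$ of any probability measure obeys
$\Im[1/G(w)]\ge\Im w$, by the Cauchy--Schwarz inequality. Applied to $R_\bk$,
this gives $\Im\Delta\le0$ and hence $\Im w_{1},\Im w_2\ge\eta$. Applied to
$\Scl/\sigma^2$, it gives $\Im[\sigma^2/\Scl(w_2)-w_2]\ge0$. The right-hand side
of \Eq{Closed} therefore has imaginary part at least $\eta$, which is \Eq{Key},
and it behaves as $z$ at infinity. The choice $\kappa=1$, $K'=K_1$ is included.
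This settles the uniqueness question of Ref.~\cite{ZS} for the diagonal version.

\section{Explicit expressions for different types of disorder}\label{AppB}

Throughout this appendix $N=1$. For a Gaussian potential, the $n$th Wick power
of $V(\br)$ has the wave function $e^{i\br(\bq_1+\dots+\bq_n)}$. The sector of
degree $n$ in $\cH_1$ therefore consists of all functions $f(\bq)$ of the total
momentum. Their weight is the $n$-fold convolution of $g_\bq$. On this sector
$b$ acts as
\be\label{bn}
(b_nf)(\bq)=\sqrt n\sum_{\bq'}g_{\bq'}f(\bq+\bq')\,.
\ee
From $\Lambda=\Pi b(1-\Pi)b^\dagger\Pi$, $bb^\dagger=1+b^\dagger b$, and
$b\cH_1\subset\cH_1$ we get
\be
\Lambda_n=1+b_n^\dagger b_n-b_{n+1}b_{n+1}^\dagger\,.
\ee
Equation (\ref{Fix}) becomes the matrix continued fraction
\be
\Sigma=\sigma^2b_1X_1b_1^\dagger\,,\qquad
X_n=\big[z-\epsilon_{\bk+\bq}-\Sigma\Lambda_n-\sigma^2b_{n+1}X_{n+1}b_{n+1}^\dagger\big]^{-1}.
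\ee

For the Gauss shape $g_\bq\propto e^{-q^2\ell^2}$, the weight in sector $n$ is
proportional to $e^{-q^2\ell^2/n}$. The convolution (\ref{bn}) maps a monic
Hermite polynomial for this weight to the corresponding one for $n-1$. On
normalized polynomials of total degree $m$, $b_n$ is therefore just the factor
$\sqrt n\,(1-1/n)^{m/2}$. At $\bk=0$ only the radial polynomials are needed.
These are the normalized Laguerre polynomials
$|n,j\ra\propto L_j^{(D/2-1)}(q^2\ell^2/n)$, with $m=2j$. The nonzero matrix
elements are the following and their transposes:
\begin{align}
\la n,j|T|n,j\ra&=nE_c\,(2j+D/2)\,,\nonumber\\
\la n,j+1|T|n,j\ra&=-nE_c\sqrt{(j+1)(j+D/2)}\,,\nonumber\\
\la n+1,j|B|n,j\ra&=\sigma\sqrt{n+1}\,\Big(\frac n{n+1}\Big)^{j},\label{Lag}\\
\la n,j|\Lambda|n,j\ra&=1+n\Big(\frac{n-1}{n}\Big)^{2j}-(n+1)\Big(\frac n{n+1}\Big)^{2j}.\nonumber
\end{align}
Here $0^0=1$. For $n=0$ only $j=0$ occurs, with $\Lambda=0$. In any dimension,
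the optical line shape thus follows from a nonrandom nearest-neighbor problem on
a quadrant. Since $n(1-1/n)^{2j}$ increases with $n$, we have
$0\le\Lambda\le1$.

For a binary alloy, $\cH_1$ is spanned by $1$ and the $V(\br)$. The matrix of
$B$ is fixed by $g$ and $\la V(\br)V(0)V(\br')\ra$. Since
$V^2=\sigma^2+\lambda V$ with $\lambda=\la V^3\ra/\sigma^2$, \Eq{BL} gives
$\sigma^2\Lambda=\sigma^2+\lambda B-B^2$. If the statistics is symmetric under
exchange of the two species, the triplet correlation vanishes. Then $H'=T$ and
$\Lambda=1-|0\ra\la0|-|1\ra\la1|$, and \Eq{Fix} reduces to
\be
\Sigma=\frac{\sigma^2R_\bk(z-\Sigma)}{1+\Sigma R_\bk(z-\Sigma)}\,.
\ee
This has the form of the diagonal ZS equation with a two-valued distribution
inserted. By \Eq{MomRes}, it is exact up to $M_6$ for any such short-range
order.

\section{Error estimates}\label{AppC}

Let $\phi(t)\in\cH_N$ be a trial evolution with $\phi(0)=|0\ra$, and let
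$\rho=(H-i\partial_t)\phi$ be its residual. By \Eq{Agree}, $\Ht$ gives the same
residual. Duhamel's formula
\be\label{Duh}
U(t)|0\ra=\phi(t)-i\int_0^tds\,U(t-s)\rho(s)
\ee
thus holds both for $U=e^{-iHt}$ and for $U=e^{-i\Ht t}$. Using it once for the
ket and once for the bra, we find for $t>0$
\be
\la0|U(t)|0\ra=\la0|\phi(t)\ra-i\int_0^tds\,\la\phi(s-t)|\rho(s)\ra
-\int_0^tds\int_0^{t-s}ds'\,\la\rho(-s')|U(t-s-s')|\rho(s)\ra\,.
\ee
The first two terms are the same for both evolutions. Hence
\be\label{Resid}
|\chi(t)-\chi^{(N)}(t)|\le2\int_0^tds\int_0^{t-s}ds'\,\|\rho(-s')\|\,\|\rho(s)\|\,.
\ee
Negative $t$ follow by complex conjugation.

To prove \Eq{Time}, take for $\phi$ the Dyson series in $V$ up to order $N$. It
lies in $\cH_N$ by (a) and (b), and $\rho$ is $V$ times its last term. Equation
(\ref{Duh}) is then the Dyson formula with remainder, which needs no smoothness.
The vector $\rho(s)$ is an integral over a simplex of volume $|s|^N/N!$. The
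integrand contains $N+1$ factors $V$ separated by free evolutions. Its squared
norm is at most $v^{2N+2}$ for a bounded potential. For a Gaussian one, each
component of fixed degree is bounded by the corresponding component of
$\sigma^{N+1}(b+b^\dagger)^{N+1}|0\ra$. The squared norm is therefore at most
$(2N+1)!!\,v^{2N+2}$ in both cases. Now \Eq{Resid} gives
$2(2N+1)!!\,(vt)^{2N+2}/(2N+2)!$, which is \Eq{Time}.

Put $x=v^2t^2/2$ and $n=N+1$. We have $x^n/n!\le e^{ex-n}$, and also
$|\chi-\chi^{(N)}|\le2$. Thus $|\chi-\chi^{(N)}|\le2e^{\alpha(ex-n)}$ for any
$0\le\alpha\le1$. Choose $\alpha=\gamma^2/2ev^2$, multiply by
$e^{-\gamma^2t^2/2}/2\pi$, and integrate over $t$. The result is \Eq{Conv}.

To prove \Eq{Semi}, take
\be
\phi(t)=e^{-it[p^2/2M+V(0)]}\sum_{j=0}^{2N-1}\hbar^ja_j(t)\,,\qquad
i\partial_ta_j=\frac{\bp\,\bP_t}{M}\,a_{j-1}+\frac{\bP_t^2}{2M}\,a_{j-2}\,,
\ee
with $\bP_t=\bP-t\nabla V(0)$, $a_{-1}=0$, $a_0=1$, and $a_j(0)=0$ for $j\ge1$.
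The recursion cancels all terms of the residual below $\hbar^{2N}$. Each $a_j$
is a polynomial in $t$ and in the derivatives of $V$ at the origin, of total
derivative order $j$. Hence $\|\rho\|=O(\hbar^{2N})$, uniformly on bounded time
intervals. In the Gaussian case $\phi$ lies in the domains of $T$ and of the
square root of the degree, so \Eq{Agree} extends to it by closure.

It remains to show that $\phi\in\cH_N$. Consider $e^{-itV(0)}$ times a monomial
with $m$ first derivatives and $l$ higher derivatives, so that $m+2l\le2N-1$. We
replace derivatives by difference quotients, which converge in all moments. Each
higher derivative is a limit of linear combinations of values $V(\br)$, and so
it adds one point to each term. There are three cases.
\begin{itemize}
\item If $m=0$, the exponential needs one more point, and $l+1\le N$.
\item If $m=1$, then $e^{-itV}\partial_iV$ is the derivative of a function of
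$V(\br)$ alone. It needs one point, and again $l+1\le N$.
\item If $m\ge2$, the product of the first derivatives is an $m$th derivative of
$[V(\br)-V(0)]^m/m!$ at $\br=0$. Together with the exponential it needs two
points, and now $l+2\le N$.
\end{itemize}
Thus $\phi\in\cH_N$, and \Eq{Resid} yields \Eq{Semi}.

\section{Bounds for the low-energy tail}\label{AppD}

Let $Y(\beta)=\la0|e^{-\beta(T+B)}|0\ra$ be the Laplace transform for $N=1$
without the medium. We prove
\be\label{Two}
e^{\sigma^2\beta^2/2}\Big(\frac y{\sinh y}\Big)^{D/2}\le Y\le Z
\qquad\text{and}\qquad Y\le Z^{(1)}\le e^{2\sigma\beta}Y\,,
\ee
which together give \Eq{TailB}. All expansions are first made with a cutoff in
the degree and with finitely many iterations of \Eq{Fix}. The operators are then
bounded below, and the series converge. When both restrictions are removed, the
spectral measures converge weakly by Appendix~\ref{AppA}. Their Laplace
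transforms converge too, because the estimates below bound them uniformly by
$e^{2\sigma\beta+\sigma^2\beta^2/2}$ for every $\beta$.

For the first pair of inequalities, expand $Z$ in powers of $V$. By Wick's
theorem, a term is a set of lines $(s,s')$ with $0<s<s'<\beta$. Each line has
weight $\sigma^2ds\,ds'$ and carries an independent momentum. The total weight
is $e^{\sigma^2\beta^2/2}$. After normalization the lines form a Poisson
process, whose average we denote by $\mathbb E$. The kinetic factor is
$\exp[-E_c\ell^2\int_0^\beta P(t)^2dt]$, where $\bP(t)$ is the sum of the
momenta of the lines open at time $t$. Each component of $\sqrt2\,\ell\bP(t)$ is
a Gaussian process. Its covariance $\cK(t,t')$ is the number of lines open at
both $t$ and $t'$. The momentum integrals therefore give
\be\label{Zdet}
Z=e^{\sigma^2\beta^2/2}\,\mathbb E\,\Phi(\cK)\,,\qquad
\Phi(\cK)=\det(1+E_c\cK)^{-D/2}\,,
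\ee
with the Fredholm determinant on $[0,\beta]$.

The same expansion of $Y$ is a sum over the histories $n(t)$ of the degree. The
square roots in \Eq{bn} multiply to $\prod_in_i$, where $n_i$ is the degree just
before the $i$th downward step. This is also the number of line sets with $n(t)$
open lines, since each downward step closes one of $n_i$ lines. The histories
thus have the same weights as in $Z$.

Without the square root, $b_n$ is the transition kernel which adds an
independent momentum. Likewise $b_n^\dagger$ is the conditional law of a sum of
$n-1$ momenta, given the sum of $n$. It multiplies $\bP$ by $1-1/n$ and adds
independent Gaussian noise. For a given history, $\bP(t)$ is again Gaussian, and
for $t<t'$ the covariance is
\be
n(t)\prod_{t<t_i<t'}\Big(1-\frac1{n_i}\Big)=\mathbb E\,[\,\cK(t,t')\,|\,n\,]\,.
\ee
The product runs over the downward steps. The equality holds because an open
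line survives such a step with probability $1-1/n_i$. Consequently
$Y=e^{\sigma^2\beta^2/2}\,\mathbb E\,\Phi(\mathbb E[\cK|n])$.

Since $\ln\det$ is concave, $\Phi$ is convex. Jensen's inequality, applied
twice, gives
\be
\Phi(\mathbb E\cK)\le\mathbb E\,\Phi(\mathbb E[\cK|n])\le\mathbb E\,\Phi(\cK)\,.
\ee
For $t<t'$ we have $\mathbb E\cK=\sigma^2t(\beta-t')$. This kernel has the
eigenvalues $\sigma^2\beta^3/\pi^2l^2$, $l=1,2,\dots$, so
$\Phi(\mathbb E\cK)=(y/\sinh y)^{D/2}$. (A determinant of this type occurs in
Bez\'ak's quadratic path-integral model \cite{Bezak}.) This proves the first
pair in \Eq{Two}.

For the second pair, multiply the basis vectors in \Eq{Lag} by $(-1)^n$. All
off-diagonal elements of $T+B$ are then non-positive. Hence $e^{-t(T+B)}$ has
non-negative matrix elements. Those of $e^{-tH'}$ are non-negative and not
larger, since the paths through $|0\ra$ are omitted. Define
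\be
f(\beta)=\la1|e^{-\beta(T+B)}|1\ra=Y''(\beta)/\sigma^2\,.
\ee
As the Laplace transform of a probability measure, it obeys
$f(a)f(b)\le f(a+b)$ for $a,b\ge0$.

Let $s_m$ be the Laplace transform of $\nu$ after $m$ iterations, with $s_0=0$.
We build \Eq{Ht} with this measure, remove $|0\ra$, and expand in $C$:
\be\label{Exc}
s_{m+1}(\beta)=\sum_{r\ge0}\sigma^{2r}\int
\la1|e^{-t_0H'}\Lambda e^{-t_1H'}\cdots\Lambda e^{-t_rH'}|1\ra\prod_{i=1}^rs_m(\tau_i)\,.
\ee
The integral runs over positive times with $\sum t_i+\sum\tau_i=\beta$. Since
$\Lambda$ is diagonal and $0\le\Lambda\le1$, the matrix element lies between 0
and $f(\sum t_i)$.

Let $h(\beta)\le e^{2\sigma\beta}$ be the Laplace transform of the semicircle
law on $[-2\sigma,2\sigma]$. The Dyson equation of that law reads
$h(\beta)=\sum_r\sigma^{2r}\int\prod_ih(\tau_i)$, with the same integral. If
$s_m\le fh$, then \Eq{Exc} and $f(a)f(b)\le f(a+b)$ give $s_{m+1}\le fh$. So
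this bound holds for all $m$.

The function $Z^{(1)\prime\prime}/\sigma^2=\la1|e^{-\beta\Ht}|1\ra$ has the
expansion (\ref{Exc}) with $T+B$ in place of $H'$. Its term $r=0$ is $f$, and
the full sum is at most $fh$. Thus
$Y''\le Z^{(1)\prime\prime}\le e^{2\sigma\beta}Y''$. Both $Y$ and $Z^{(1)}$ have
value 1 and slope 0 at $\beta=0$, and two integrations complete the proof of
\Eq{Two}.

Finally we derive \Eq{TailZS}. At $\bk=0$ the diagonal ZS equation can be
written as
\be\label{ZSeq}
\sum_\bq\frac{g_\bq}{z-\epsilon_\bq-\Sigma(z)}
=\Big\la\frac1{z-K_1-V(0)-\Delta(z-\Sigma(z))}\Big\ra\,,\qquad K_1=\frac D2E_c\,.
\ee
For each $V(0)$, the fraction on the right is the Green's function of a
probability measure with mean $K_1+V(0)$. By Jensen's inequality, the Laplace
transform belonging to the right-hand side is at least
$\la e^{-\beta[K_1+V(0)]}\ra=e^{\sigma^2\beta^2/2-K_1\beta}$.

On the left, let $\mu_\epsilon$ be the spectral measure of
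$G_\epsilon=1/(z-\epsilon-\Sigma)$. The identity
$\partial_\epsilon G_\epsilon=G_\epsilon^2$ implies
\be
\partial_\epsilon\int\varphi\,d\mu_\epsilon=\iint
\frac{\varphi(\omega)-\varphi(\omega')}{\omega-\omega'}\,d\mu_\epsilon(\omega)\,d\mu_\epsilon(\omega')\le0
\ee
for every smooth non-increasing $\varphi$ whose derivative has compact support.
Approximating $e^{-\beta\omega}$ from below by such functions, we see that the
Laplace transform of $\mu_\epsilon$ does not increase with $\epsilon$. Since
$\epsilon_\bq\ge0$, the Laplace transform belonging to the left-hand side of
\Eq{ZSeq} is at most that of $\mu_0$, which is $Z^{\rm ZS}$. This proves
\Eq{TailZS}.

\end{document}
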